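\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}
\newcommand{\mm}{\mathcal M}
\newcommand{\kkk}{\mathbb K}
\newcommand{\rrr}{\mathbb R}
\newcommand{\sss}{\mathbb S}
\newcommand{\kh}{\mathbb{KH}}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title{Nonhomogeneous expanding flows in hyperbolic spaces without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} Pipoli \cite{P3} studied the flow with speed $1/\psi(H)$ for star-shaped mean convex hypersurfaces of the real, complex and quaternionic hyperbolic spaces, assuming in the last two cases invariance under the Hopf action. We study this flow without symmetry in all the hyperbolic spaces, the Cayley plane included, and for a larger class of speeds. We find an explicit angle condition which is preserved and gives long time existence. It reduces to star-shapedness in the real case and holds for all horoconvex hypersurfaces. We prove that every solution defined for all positive times becomes star-shaped, and that its rescaled metric converges smoothly to a conformal multiple of the standard (sub-)Riemannian metric of the sphere. The limits are dense in the normalized conformal class. Finally, in every non-real hyperbolic space we construct a star-shaped mean convex hypersurface whose evolution becomes singular in finite time.}

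\section{Introduction}

In \cite{P3} Pipoli extended to the hyperbolic spaces the work of Chen, Guo and Tu \cite{CGT} on nonhomogeneous versions of the inverse mean curvature flow. He proved that a star-shaped mean convex hypersurface evolves for all time, and that its rescaled metric has a limit, which need not have constant scalar curvature. For the inverse mean curvature flow this was known from \cite{Ge,HW} in the real case and from \cite{P1,P2} in the complex and quaternionic cases. Powers of homogeneous speeds in the real case are treated in \cite{Sc}, and the inverse mean curvature flow in rank one symmetric spaces is also considered, with other aims, in \cite{KS}.

Outside the real case, the results of \cite{P1,P2,P3} require invariance under the Hopf action, a condition of infinite codimension. Our purpose is to describe what happens without it.

Let $\kkk$ be one of $\rrr,\mathbb C,\mathbb H,\mathbb O$, and let $\kh^n$ be the corresponding hyperbolic space, with $n\geq2$, and $n=2$ if $\kkk=\mathbb O$. Its sectional curvature is $-1$ if $\kkk=\rrr$ and ranges over $[-4,-1]$ otherwise. Let $\mm_0=\partial\Omega$ be a smooth, closed, connected, embedded hypersurface, with $\Omega$ bounded. We assume that it is \emph{mean convex}: $H>0$ with respect to the outward unit normal $\nu$. Let $F:\mm\times[0,T)\to\kh^n$ be the maximal smooth family of mean convex immersions which starts from $\mm_0$ and solves
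\begin{equation}\label{flow}
\frac{\partial F}{\partial t}=\frac1{\psi(H)}\nu .
\end{equation}
The function $\psi$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. We always assume the first of the following conditions, and the second only where stated:
\begin{itemize}
\item[i)] $\psi(0)=0$ and $\psi'(x)>0$ for all $x>0$;
\item[ii)] $x\psi'(x)\leq\psi(x)$ for all $x>0$.
\end{itemize}
In \cite{P3} both are assumed, together with the convexity of $1/\psi$, which we never need. (There $\psi$ is taken of class $C^2$. We take it smooth because we prove smooth convergence.)

We set
$$
a=\dim_\rrr\kkk-1,\qquad m=(a+1)n-1,\qquad \kappa=\sqrt{a/m}.
$$
Note that $m\geq2a+1$, so $\kappa^2<1/2$. Let $\rho$ be the distance from an origin $o$. A hypersurface is \emph{star-shaped} if it is the radial graph $\{\rho=u(x)\}$ of a smooth positive function $u$ on $\sss^m$. It is \emph{Hopf-invariant} if $u$ is constant on the fibres of the Hopf fibration, an empty condition when $\kkk=\rrr$.

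Let $\sigma$ be the round metric of $\sss^m$, and $\sigma_\kkk$ its restriction to the horizontal distribution $\mathcal H$ of the Hopf fibration ($\mathcal H=T\sss^m$ if $\kkk=\rrr$). We say that a family of Riemannian metrics \emph{converges to} $e^{2f}\sigma_\kkk$ if their restrictions to $\mathcal H$ converge in $C^\infty$ to $e^{2f}\sigma_\kkk$ and their inverses converge in $C^\infty$ to the cometric $e^{-2f}\sigma_\kkk^{-1}$.

\begin{Theorem}\label{main}
Let $\psi$ satisfy i), let $\mm_t$, $0\leq t<T$, be the evolution of $\mm_0$ by \eqref{flow}, and let $g_t$ be its induced metric.
\begin{itemize}
\item[(1)] Suppose that ii) holds and that $\mm_0$ is star-shaped with
\begin{equation}\label{angle}
\langle\partial_\rho,\nu\rangle>\kappa\tanh\rho .
\end{equation}
Then $T=\infty$ and \eqref{angle} is preserved. Every horoconvex $\mm_0$ satisfies \eqref{angle} for a suitable origin. Under ii) we also have $T=\infty$ if $\mm_0$ is star-shaped and Hopf-invariant, and these two properties are preserved.

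\item[(2)] Suppose only that $T=\infty$. Then every $\mm_t$ is embedded. For any origin, $\mm_t$ is star-shaped for large $t$, and $u(\cdot,t)-t/\psi(m+a)$ converges in every $C^k(\sss^m)$ with rate $e^{-2t/\psi(m+a)}$. The metrics $\tilde g_t=|\mm_t|^{-\frac2{m+a}}g_t$ converge to $e^{2f}\sigma_\kkk$ for some $f$ in
$$
\mathcal C=\Big\{f\in C^\infty(\sss^m):\ \int_{\sss^m}e^{(m+a)f}d\sigma=1\Big\}.
$$

\item[(3)] The initial data with $T=\infty$ form an open set in the $C^\infty$ topology. The functions $f$ which they produce are $C^\infty$-dense in $\mathcal C$.

\item[(4)] If $\kkk\neq\rrr$, there is a star-shaped mean convex $\mm_0$ such that $T<\infty$ for every $\psi$.
\end{itemize}
\end{Theorem}

By (4), the symmetry hypothesis cannot simply be deleted from the theorems of \cite{P1,P2,P3}, even for the inverse mean curvature flow. Part (1) replaces it by an open condition. For instance, it is enough that the angle between $\nu$ and $\partial_\rho$ be at most $\pi/4$, and $\kappa\to0$ as $n\to\infty$. We do not claim that the value of $\kappa$ is optimal when $\kkk\neq\rrr$. Parts (2)--(4) need no structural condition beyond i), so they apply to $\psi(x)=x^p$ for every $p>0$.

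The proof of (3) approximates a Hopf-invariant $f$ by limits of Hopf-invariant solutions. Since constancy of the Riemannian, Webster or quaternionic contact scalar curvature is a closed condition on $f$, this also gives the examples with nonconstant curvature of \cite{P3}, without any mass functional.

In the real hyperbolic space, eventual star-shapedness was proved by Harvie \cite{Ha2} for the weak inverse mean curvature flow, and by Bourni, Espinar and Mishra \cite{BEM} for more general expanding flows. They reflect across totally geodesic hypersurfaces, which do not exist if $\kkk\neq\rrr$. We use instead the Killing fields that fix the origin, and a blow-up at infinity whose limit is a horosphere. A blow-up of this kind was used by Shi and Zhu \cite{SZ} in asymptotically hyperbolic $3$-manifolds, where the limit is identified through the Hawking mass.

We borrow three further ideas. Comparing the speed with a support function, possibly shifted, goes back to \cite{Ts,HI2}. Initial data of the form $R+f$ with $R$ large come from \cite{Ne,HW}. The outward minimizing property of smooth solutions is due to Huisken and Ilmanen \cite{HI1}, and Harvie \cite{Ha1} used its failure for two nearby balls to obtain singularities or self-intersections in Euclidean space.

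Section \ref{pre} contains the geometric preliminaries and the evolution equations. In Section \ref{1st} we show that \eqref{angle} is preserved and we bound $H$ from below. Section \ref{2nd} gives the higher order estimates and part (1). Parts (2) and (3) are proved in Section \ref{conv}, and part (4) in Section \ref{sing}.

\section{Preliminaries}\label{pre}

Throughout the paper
$$
\theta=\tanh\rho,\qquad\zeta=1-\theta^2,\qquad\Lambda=m+3a,\qquad\lambda=\frac1{\psi(m+a)}.
$$
The positive constants $c,C$ may change from line to line, and may always depend on $\kh^n$ and $\psi$.

\subsection{Geometry of hyperbolic spaces}

The fibres of the Hopf fibration are great $a$-spheres of $\sss^m$. Let $\mathcal V=\mathcal H^\perp$ be their tangent distribution. In polar coordinates the metric of $\kh^n$ is
$$
\bar g=d\rho^2+\sigma_\rho,\qquad
\sigma_\rho=\sinh^2\!\rho\,\big(\sigma|_{\mathcal H}+\cosh^2\!\rho\ \sigma|_{\mathcal V}\big),
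$$
and its Ricci tensor is $-\Lambda\bar g$. The isometries which fix $o$ act transitively on $\sss^m$ and preserve $\sigma$. We fix a basis $\mathcal B$ of their Killing fields. Its elements span every tangent space of $\sss^m$.

Let $P$ be the orthogonal projection onto $\mathcal V$, viewed as a bilinear form. Then
\begin{equation}\label{hess}
\bar\nabla^2\rho=\theta^{-1}(\bar g-d\rho^2)+\theta P,\qquad
\bar\Delta\rho=\hat H(\rho):=m\theta^{-1}+a\theta .
\end{equation}
The function $\hat H$ is decreasing and $\hat H=m+a+O(e^{-2\rho})$. Sending the origin to infinity, we see that a Busemann function $b$ satisfies $|\bar\nabla b|=1$, $\bar\nabla^2b\geq\bar g-db^2$ and $\bar\Delta b=m+a$.

\begin{Lemma}\label{V}
Let $V=\cosh\rho$ and $B=\bar\nabla^2V$. For every unit vector $X$,
\begin{gather*}
B=V(\bar g+\theta^2P),\qquad\overline{\dv}B=(1-a-a\theta^2)\,dV,\\
(\bar\nabla_XB)(X,X)=\big(1-3\theta^2P(X,X)\big)\,dV(X).
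\end{gather*}
\end{Lemma}
\proof
The first formula follows from \eqref{hess}, and the second from $\overline{\dv}B=d\bar\Delta V-\Lambda\,dV$. The point $o$ and the geodesic tangent to $X$ lie in a totally geodesic $\mathbb{RH}^2$ or $\mathbb{CH}^2$. In the projective model one has, along this geodesic, $V(s)=|\alpha\cosh s+\beta\sinh s|$ with $\alpha,\beta\in\mathbb C$. So $V^2$ is a linear combination of $1,e^{2s},e^{-2s}$, and $(V^2)'''=4(V^2)'$. This means $V'''=(4-3V''/V)V'$, which is the third formula.
\cvd

\begin{Lemma}\label{bg}
For $\delta>0$, each covariant derivative of positive order of $\rho$, and of the radial projection $x:\kh^n\setminus\{o\}\to\sss^m\subset\rrr^{m+1}$, is bounded on $\{\rho\geq\delta\}$.
\end{Lemma}
\proof
We have
\begin{gather*}
\bar\Delta\cosh2\rho=(2m+2a+4)\cosh2\rho+2(m-a),\\
\bar\Delta x=-\Big(\frac{m-a}{\sinh^2\rho}+\frac a{\sinh^2\rho\cosh^2\rho}\Big)x .
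\end{gather*}
Since $\kh^n$ is homogeneous, interior estimates for the first equation give $|\bar\nabla^k\cosh2\rho|\leq C_k\cosh2\rho$. This proves the claim for $\rho$. Interior estimates for the second equation then prove it for $x$.
\cvd

Consequently, around every point $(\rho_0,x_0)$ with $\rho_0\geq\delta$ there is a flow box for $\partial_\rho$ of uniform size, with coordinates $(y,\rho-\rho_0)$, in which $\bar g$, $\bar g^{-1}$ and $x$ are bounded with all their derivatives, uniformly in $(\rho_0,x_0)$. Here $y$ is a local coordinate system on $\sss^m$, obtained by exponentiating the hyperplane $\partial_\rho^\perp$ at the point and projecting radially. We call these the \emph{adapted charts}.

\subsection{Geometry of hypersurfaces in hyperbolic spaces}

On a hypersurface with second fundamental form $A$ we put
$$
w=\langle\partial_\rho,\nu\rangle,\qquad\chi=w\sinh\rho=\langle\bar\nabla V,\nu\rangle,\qquad p=P(\nu,\nu).
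$$
Then $0\leq p\leq1-w^2$, and the restriction $P^\top$ of $P$ to the tangent space satisfies
\begin{equation}\label{PT}
\operatorname{tr}P^\top=a-p,\qquad|P^\top|^2=a-2p+p^2 .
\end{equation}

For the radial graph of $u$ define $v(\rho,x)=(1+\sigma_\rho^{-1}(du,du))^{1/2}$. Taking the divergence of $\nu=(\partial_\rho-\sigma_\rho^{-1}du)/v$ we find
\begin{equation}\label{H}
w=\frac1v,\qquad
H=\frac{\hat H}v+\partial_\rho\Big(\frac1v\Big)-\dv_\sigma\Big(\frac{\sigma_\rho^{-1}du}v\Big),
\end{equation}
where $\rho=u$ is substituted after differentiating. If $\mm_0$ is star-shaped, so is $\mm_t$ as long as $w>0$: indeed $\rho$ increases along the trajectories, and the radial projection remains a local diffeomorphism of degree one. The flow is then equivalent to the parabolic equation
\begin{equation}\label{scalar}
\partial_tu=\frac v{\psi(H)} .
\end{equation}

\begin{Lemma}\label{inv}
On a star-shaped Hopf-invariant hypersurface, $p=0$ and $\langle P^\top,A\rangle=a(\theta+\theta^{-1})w$. Hopf invariance is preserved by \eqref{scalar}.
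\end{Lemma}
\proof
The hypersurface is a union of Hopf fibres. They are totally geodesic in the geodesic spheres, so by \eqref{hess} their mean curvature vector in $\kh^n$ is $-a(\theta+\theta^{-1})\partial_\rho$. This gives the first statement. If $u$ is invariant, then for fixed $\rho$ the field $\sigma_\rho^{-1}du/v$ is the horizontal lift of a field on the base of the fibration, and the two fields have the same divergence. Hence \eqref{scalar} descends to a parabolic equation on the base. Short time existence there and uniqueness on $\sss^m$ give the second statement.
\cvd

Recall that $\mm_0=\partial\Omega$ is \emph{horoconvex} if each of its points lies on the boundary of a horoball containing $\Omega$.

\begin{Lemma}\label{horo}
If $\mm_0$ is horoconvex, there is an origin $o\in\Omega$ such that $w\geq\tanh\rho$ on $\mm_0$.
\end{Lemma}
\proof
For $z\in\mm_0$ let $b_z$ be the Busemann function with $b_z(z)=0$ and $\bar\nabla b_z(z)=\nu(z)$, so that $b_z<0$ in $\Omega$. The function $Y=\max_ze^{b_z}$ equals $1$ on $\mm_0$ and is less than $1$ in $\Omega$. Let $o\in\Omega$ be a minimum point.

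Fix $z$, and let $y(s)$, $0\leq s\leq r=\rho(z)$, be the restriction of $Y$ to the geodesic from $o$ to $z$. Since $\bar\nabla^2e^b\geq e^b\bar g$ for every Busemann function, $y''\geq y$ in the sense of distributions. Thus $y'\cosh s-y\sinh s$ is nondecreasing. As $y'(0^+)\geq0$ and $y(r)=1$, we get $y'(r^-)\geq\tanh r$. Finally $Y\geq e^{b_z}$ with equality at $z$, so $y'(r^-)\leq w(z)$.
\cvd

In particular every ray from $o$ crosses $\mm_0$ only outwards, so $\mm_0$ is star-shaped and satisfies \eqref{angle}.

\subsection{Evolution equations}

We write
$$
\phi=\frac1{\psi(H)},\qquad D=\frac{\psi'(H)}{\psi(H)^2},\qquad\LL=\partial_t-D\Delta .
$$
Condition ii) says that $\phi\geq DH$.

\begin{Lemma}\label{ev}
Along \eqref{flow} the following equations hold.
\begin{itemize}
\item[(1)] $\partial_tH=\dv(D\nabla H)-\phi(|A|^2-\Lambda)$.
\item[(2)] $\LL z=D(|A|^2-\Lambda)z$, both for $z=\phi$ and for $z=\langle K,\nu\rangle$ with $K$ a Killing field.
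\item[(3)] The support function satisfies
\begin{align*}
\frac{\LL\chi}{\sinh\rho}={}&\phi(\theta^{-1}+\theta p)+DH(-\theta^{-1}+\theta p)\\
&+D\Big[w|A|^2-2\theta\langle P^\top,A\rangle+w\big(a(1+\theta^2)-3\theta^2p\big)\Big].
\end{align*}
\item[(4)] If $G=G(\rho)$ and $G'=\gamma(\rho)\sinh\rho$, then
$$
\frac{\LL G}{\sinh\rho}=(\phi+DH)\gamma w-D\Big[\gamma\big(m\theta^{-1}+\theta(a-p)\big)+\gamma'(1-w^2)\Big].
$$
\end{itemize}
\end{Lemma}
\proof
A normal variation with speed $z$ changes $H$ by $-\Delta z-(|A|^2-\Lambda)z$. This gives (1), and shows that (2) is the linearization of \eqref{flow}. Time translations and isometries map solutions to solutions, so (2) follows.

For (3) we differentiate $\nabla_i\chi=B(e_i,\nu)+A(e_i,\nabla V)$. The ambient space is Einstein, so the Codazzi equation gives $\dv A=dH$, and
\begin{align*}
\Delta\chi={}&\overline{\dv}B(\nu)-(\bar\nabla_\nu B)(\nu,\nu)-HB(\nu,\nu)\\
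&+2\langle B^\top,A\rangle+\langle\nabla H,\nabla V\rangle-|A|^2\chi .
\end{align*}
Since $\partial_t\nu=D\nabla H$, we have $\partial_t\chi=\phi B(\nu,\nu)+D\langle\nabla H,\nabla V\rangle$. Now substitute the formulas of Lemma \ref{V}.

Finally, (4) follows from $\partial_tG=\phi G'w$, $\Delta G=\operatorname{tr}(\bar\nabla^2G)^\top-HG'w$ and $\bar\nabla^2G=\gamma B+\gamma'\sinh\rho\,d\rho^2$.
\cvd

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(1)] $H\leq\max\{\max_{\mm_0}H,\sqrt{m\Lambda}\}$. In particular $\phi\geq c>0$.
\item[(2)] For a Killing field $K$, $\max_{\mm_t}|\langle K,\nu\rangle|/\phi$ is nonincreasing.
\item[(3)] Suppose that the $\mm_t$ are embedded and enclose $o$, and that $\delta\leq R_-\leq\rho\leq R_+$ on $\mm_0$. Then on $\mm_t$
$$
\max\{R_-,\,R_-+\lambda t-C(\delta)\}\leq\rho\leq R_++\lambda t .
$$
\end{itemize}
\end{Lemma}
\proof
Part (1) follows from Lemma \ref{ev} (1), $|A|^2\geq H^2/m$ and the maximum principle. By Lemma \ref{ev} (2), $\langle K,\nu\rangle/\phi$ solves a parabolic equation with no zero order term, which gives (2). For (3) we compare with geodesic spheres, whose radius solves $r'=1/\psi(\hat H(r))$. If $r(0)\geq\delta$, then $c\leq r'\leq\lambda$, and $\lambda-r'\leq Ce^{-2r}\leq Ce^{-2ct}$ is integrable.
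\cvd

\section{First order estimates}\label{1st}

The aim of this section is the following result.

\begin{Proposition}\label{pres}
Assume ii), and let $\mm_0$ be star-shaped. If $\mm_0$ satisfies \eqref{angle}, or is Hopf-invariant, then $\mm_t$ is star-shaped with the same property for all $t<T$. If $T<\infty$, then $w$ and $H$ have positive lower bounds on $[0,T)$.
\end{Proposition}

The difficulty is the term $\langle P^\top,A\rangle$ in the equation for $\chi$. Without symmetry it is of second order and has no sign. We absorb it into $|A|^2$, and compensate for the error by shifting the support function. Define
$$
W=(w-\kappa\theta)\sinh\rho,\qquad\gamma=\kappa(1+\zeta).
$$
Then $(\kappa\theta\sinh\rho)'=\gamma\sinh\rho$ and $\gamma'=-2\kappa\theta\zeta$. By Lemma \ref{ev} (3) and (4),
\begin{equation}\label{LW}
\frac{\LL W}{\sinh\rho}=\phi(\theta^{-1}+\theta p-\gamma w)+DH(-\theta^{-1}+\theta p-\gamma w)+D\mathcal E,
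\end{equation}
where
\begin{align*}
\mathcal E={}&w|A|^2-2\theta\langle P^\top,A\rangle+w\big(a(1+\theta^2)-3\theta^2p\big)\\
&+\gamma\big(m\theta^{-1}+\theta(a-p)\big)-2\kappa\theta\zeta(1-w^2).
\end{align*}
Since $\kappa^2<1/2$ and $\theta(2-\theta^2)<1.1$, we have
\begin{equation}\label{gam}
\gamma\theta<4/5 .
\end{equation}

We first bound $H$ from below. This step does not use ii).

\begin{Lemma}\label{Hlow}
Suppose that $\mm_t$ is star-shaped with $w-\kappa\theta\geq\delta>0$ for $0\leq t<T'$. Suppose also that on $\mm_0$ we have $\rho\geq\delta$, $\operatorname{osc}\rho\leq1/\delta$ and $H\geq\delta$. Then $H\geq c(\delta)>0$ on $[0,T')$.
\end{Lemma}
\proof
We claim that $\mathcal E\geq(w-\kappa\theta)|A|^2$. If $a=0$ this is an equality. If $a\geq1$, then by \eqref{PT} and $a=m\kappa^2$,
$$
\kappa\theta|A|^2-2\theta\langle P^\top,A\rangle\geq-\frac\theta\kappa(a-2p+p^2)\geq-\kappa m\theta+w\theta^2p .
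$$
Therefore
$$
\mathcal E-(w-\kappa\theta)|A|^2\geq w\big(a(1+\theta^2)-2\theta^2p\big)+\kappa\big(m(1+\zeta)\theta^{-1}-m\theta-2\theta\zeta\big),
$$
and both terms are nonnegative because $a\geq1$ and $m\geq3$. This proves the claim.

From \eqref{LW}, \eqref{gam} and $\delta\sinh\rho\leq W\leq\sinh\rho$ we now get
$$
\frac{\LL W}W\geq\frac\phi5+D\Big(|A|^2-\frac{2H}{\delta\tanh\delta}\Big).
$$
Fix $t_1<T'$ and consider a maximum point of $Z=e^{\lambda t}\phi/W$ on $\mm\times[0,t_1]$. If it occurs at a positive time, then $\nabla\log\phi=\nabla\log W$ there, and
$$
0\leq\LL\log Z=\lambda+\frac{\LL\phi}\phi-\frac{\LL W}W
\leq\lambda-\frac\phi5+D\Big(\frac{2H}{\delta\tanh\delta}-\Lambda\Big).
$$
So at that point either $\phi\leq5\lambda$ or $2H\geq\Lambda\delta\tanh\delta$. In both cases $\phi\leq C(\delta)$ there, and the same holds if the maximum occurs at $t=0$.

Let $R=\min_{\mm_0}\rho$. By Lemma \ref{basic} (3), $c(\delta)e^R\leq e^{-\lambda t}W\leq C(\delta)e^R$ everywhere. Hence $Z\leq C(\delta)e^{-R}$, and $\phi\leq C(\delta)$ everywhere. Since $\psi(0)=0$, this bounds $H$ from below.
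\cvd

\noindent\emph{Proof of Proposition \ref{pres}.}
Suppose first that $\mm_0$ is Hopf-invariant. This includes the whole case $a=0$. As long as $\chi>0$, Lemmas \ref{inv} and \ref{ev} and condition ii) give
$$
\LL\chi=(\phi-DH)\cosh\rho+D\big(|A|^2-a(1+\theta^2)\big)\chi\geq D(|A|^2-\Lambda)\chi .
$$
Thus $\min_{\mm_t}\chi/\phi$ is nondecreasing, and $w\sinh\rho\geq c\phi\geq c'>0$. Since $\rho$ is bounded on bounded time intervals, the conclusion follows.

Suppose now that $a\geq1$ and that \eqref{angle} holds on $\mm_0$. Let $[0,T')$ be a bounded interval on which $W>0$. By \eqref{gam} the coefficient of $\phi$ in \eqref{LW} is positive. Using $\phi\geq DH$ and $pH\geq0$ we get
$$
\frac{\LL W}{D\sinh\rho}\geq\mathcal E-2\gamma wH .
$$
The terms on the right which contain $A$ are
$$
w|A|^2-2\langle\gamma w\,g+\theta P^\top,A\rangle\geq-\frac1w\,|\gamma w\,g+\theta P^\top|^2 .
$$
Expanding with \eqref{PT}, we obtain $\LL W\geq D\sinh\rho\ \Gamma(\rho,w,p)$, where
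\begin{align*}
\Gamma={}&m\gamma(\theta^{-1}-\gamma w)-a\gamma\theta-\frac{a\theta^2}w+aw(1+\theta^2)-2\kappa\theta\zeta(1-w^2)\\
&+p\Big[\gamma\theta+\theta^2\,\frac{2-p-3w^2}w\Big].
\end{align*}

We evaluate $\Gamma$ at $w=\kappa\theta$, for $0\leq p\leq1-w^2$. The second line is nonnegative, because $2-p-3w^2\geq1-2w^2>0$. For the first line we use $a=m\kappa^2$ and $\theta^2=1-\zeta$:
\begin{align*}
\frac\theta\kappa\,\Gamma\geq{}&m(1+\zeta)-a\theta^2(1+\zeta)^2-a\theta^2(1+\zeta)-m\theta^2\\
&+a\theta^2(2-\zeta)-2\theta^2\zeta(1-w^2)\\
={}&\zeta\big[2m-a\theta^2(4+\zeta)-2\theta^2(1-w^2)\big]\\
>{}&\zeta(2m-4a-2)\ \geq\ 0 .
\end{align*}
Here we used $\theta^2(4+\zeta)=4-3\zeta-\zeta^2<4$ and $m\geq2a+1$.

On $[0,T')$ the function $\rho$ stays in a compact subset of $(0,\infty)$. By the continuity of $\Gamma$, there is $\varepsilon>0$ such that $\LL W>0$ wherever $0<W\leq\varepsilon$. The maximum principle gives $W\geq\min\{\varepsilon,\min_{\mm_0}W\}$ on $[0,T')$. Hence $W$ never vanishes, and it has a positive lower bound on every bounded time interval. Lemma \ref{Hlow} completes the proof.
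\cvd

\section{Higher order estimates and long time existence}\label{2nd}

In this section we consider star-shaped solutions such that, for some $\delta>0$,
\begin{equation}\label{apriori}
u\geq\delta,\qquad w\geq\delta,\qquad\delta\leq H\leq1/\delta\qquad\text{on }[0,T).
\end{equation}
Let $u_0=u(\cdot,0)$. A constant is called \emph{uniform} if it depends only on $\delta$, on the number of derivatives involved, on bounds for the $C^k(\sss^m,\sigma)$ norms of $du_0$, and on $T$ when $T$ is finite. In particular it does not depend on the size of $u_0$.

\begin{Proposition}\label{reg}
Assume \eqref{apriori}. In the adapted charts centred at points of $\mm_t$, all the space and time derivatives of $u$ of positive order are uniformly bounded. In particular $T=\infty$.
\end{Proposition}
\proof
Take an adapted chart centred at a point of $\mm_{t_0}$, and denote by $\partial$ the derivatives in $y$. By \eqref{apriori}, $\partial u$ and $\partial_tu$ are bounded. So the graph stays in the chart over a cylinder $|y|<\varepsilon$, $|t-t_0|<\varepsilon$, $t\in[0,T)$, of uniform size. If this cylinder meets $t=0$, the initial values are uniformly smooth by Lemma \ref{bg}. At each of the following steps we shrink the cylinder by a fixed factor.

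For fixed $t$, $u$ solves a uniformly elliptic prescribed mean curvature equation with bounded right hand side. The H\"older gradient estimate and the $L^q$ estimate \cite[Theorems 13.1 and 9.11]{GT} bound $\partial u(\cdot,t)$ in $C^\alpha$, and then $\partial^2u(\cdot,t)$ in $L^q$ for every $q<\infty$.

In the coordinates $(y,t)$, Lemma \ref{ev} (1) takes the form
$$
\partial_tH=\partial_i(Dg^{ij}\partial_jH)+b^i\partial_iH+b^0,
$$
with $|b^i|\leq C(1+|\partial^2u|)$ and $|b^0|\leq C(1+|\partial^2u|^2)$. This equation is uniformly parabolic, and $b^i,b^0$ are bounded in $L^\infty_tL^q_y$ for every $q<\infty$. A bounded solution of such an equation satisfies a space-time H\"older estimate, which holds up to $t=0$ for H\"older initial values \cite[Chapter III, Theorem 10.1]{LSU}. So $H$ is uniformly H\"older continuous.

The elliptic Schauder estimates now bound $\partial^2u(\cdot,t)$ in $C^\alpha$, for some uniform $\alpha>0$. Since $u$ is Lipschitz in $t$, interpolation shows that $\partial u$ and $\partial^2u$ are H\"older continuous in $t$ too. By \eqref{scalar}, $\partial_tu$ is H\"older continuous in space and time. Differentiating \eqref{scalar} and applying the parabolic Schauder estimates, we bound all the higher derivatives.

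If $T$ were finite, $\mm_t$ would converge smoothly to a mean convex hypersurface as $t\to T$, and the solution could be continued.
\cvd

\noindent\emph{Proof of Theorem \ref{main} (1).}
If $T<\infty$, then Proposition \ref{pres} and Lemma \ref{basic} give \eqref{apriori}, contradicting Proposition \ref{reg}. The other statements are contained in Proposition \ref{pres} and Lemma \ref{horo}.
\cvd

Measured with $\sigma$, an adapted chart has size about $e^{-\rho}$ in the horizontal directions and $e^{-2\rho}$ in the vertical ones. So Proposition \ref{reg} gives only exponentially growing bounds on the fixed sphere. We improve them by differentiating along Killing fields, which commute with the equation.

\begin{Proposition}\label{asy}
Assume \eqref{apriori} and let $R=\min u_0$. For each $k$ there is a uniform constant $C_k$ such that
\begin{equation}\label{rate}
\|\partial_tu-\lambda\|_{C^k(\sss^m,\sigma)}+\|H-m-a\|_{C^k(\sss^m,\sigma)}\leq C_ke^{-2(R+\lambda t)} .
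\end{equation}
Hence there is a smooth function $u_\infty$ such that, for all $t\geq0$,
\begin{equation}\label{uinf}
\|u(\cdot,t)-\lambda t-u_\infty\|_{C^k(\sss^m,\sigma)}\leq C_ke^{-2(R+\lambda t)} .
\end{equation}
\end{Proposition}
\proof
We call a function \emph{tame} if it and each of its derivatives in the adapted charts are bounded by $C(1+t)^N$, with uniform $C$ and $N$. We claim that $z=K_1\cdots K_ju$ is tame for all $j\geq1$ and $K_1,\dots,K_j\in\mathcal B$.

Write \eqref{scalar} as $\partial_tu=\mathcal G[u]$, and let $\mathcal J=\partial_t-\mathcal G'[u]$ be its linearization at $u$. In an adapted chart $\mathcal G$ is a function of $(y,u,\partial u,\partial^2u)$. By Proposition \ref{reg}, all its derivatives are uniformly bounded along the solution, and $\mathcal J$ is uniformly parabolic with uniformly smooth coefficients. The functions
$$
u\big(\exp(s_jK_j)\cdots\exp(s_1K_1)x,\,t\big)
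$$
solve \eqref{scalar} for all $s_1,\dots,s_j$. Apply $\partial_{s_1}\cdots\partial_{s_j}$ at $s=0$, in a fixed chart. For $j=1$ we get $\mathcal Jz=0$. For $j>1$ we find that $\mathcal Jz$ is a polynomial, with uniformly smooth coefficients, in the functions $K_{i_1}\cdots K_{i_l}u$ with $1\leq l<j$ and in their first and second derivatives. By induction $\mathcal Jz$ is tame. In particular $|\mathcal Jz|\leq C(1+t)^N$.

The function $\partial_tu$ satisfies $\mathcal J(\partial_tu)=0$ and $c\leq\partial_tu\leq C$. Hence $\mathcal J(\mu(t)\partial_tu)=\mu'(t)\partial_tu$ for any function $\mu$. Taking $\mu=C'(1+t)^{N+1}$ with $C'$ large, the maximum principle on $\sss^m$ gives $|z|\leq\mu\,\partial_tu$. The initial value $K_1\cdots K_ju_0$ is uniformly smooth in the adapted charts by Lemma \ref{bg}. The local Schauder estimates now show that $z$ is tame, and the claim is proved.

Since $\mathcal B$ spans $T\sss^m$, every $C^k(\sss^m,\sigma)$ norm of $du$ is bounded by a polynomial in $t$. On $\{\rho\geq\delta\}$ the tensor $\sigma_\rho^{-1}$ and the function $\hat H-m-a$ are $O(e^{-2\rho})$, together with all their derivatives with respect to $d\rho^2+\sigma$. Moreover $u\geq R+\lambda t-C$ by Lemma \ref{basic}. From \eqref{H} and $v\geq1$ we deduce
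$$
\|v-1\|_{C^k}+\|H-m-a\|_{C^k}\leq C_k(1+t)^{N_k}e^{-2(R+\lambda t)} .
$$
As $H$ stays in $[\delta,1/\delta]$, a bound of the same form holds for $\partial_tu-\lambda=v/\psi(H)-\lambda$. It is integrable in time, so $du$ is uniformly bounded in every $C^k$. Repeating the last estimate with this information, we may take $N_k=0$. This is \eqref{rate}, and \eqref{uinf} follows by integration.
\cvd

\section{Convergence of the induced metric}\label{conv}

\subsection{Solutions defined for all positive times}

Here we assume only that $T=\infty$. The first step is to show that the solution foliates the exterior of $\Omega$.

\begin{Lemma}\label{fol}
If $T=\infty$, then $F$ is a diffeomorphism of $\mm\times[0,\infty)$ onto $\kh^n\setminus\Omega$. Moreover $\Omega$ is outward minimizing: $\Per(E)\geq|\mm_0|$ for every bounded set $E\supset\Omega$ of finite perimeter.
\end{Lemma}
\proof
Glue $\overline\Omega$ and $\mm\times[0,\infty)$ along $\mm_0$, obtaining a connected manifold $N$. The inclusion of $\overline\Omega$ and the map $F$ define a local homeomorphism $N\to\kh^n$, through which we pull back the smooth structure and the metric. On $\mm\times[0,\infty)$ this metric is $\phi^2dt^2+g_t$, and $\phi\geq c>0$ by Lemma \ref{basic}. Thus $t$, extended by zero on $\Omega$, is a proper Lipschitz function, and $N$ is complete. A local isometry from a complete manifold is a covering. Since $\kh^n$ is simply connected, our map is a diffeomorphism.

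The normals of the $\mm_t$ now form a unit vector field $\nu$ on $\kh^n\setminus\Omega$ with divergence $H>0$. The divergence theorem gives $\Per(E)-|\mm_0|\geq\int_{E\setminus\Omega}H\geq0$.
\cvd

We shall use Allard's theorem \cite{Al}, \cite[Theorem 24.2]{Si} in the following form. There are $\varepsilon_0,c_0\in(0,1)$, depending only on $m$ and $d$, with this property. Let $\Sigma\ni0$ be a smooth $m$-dimensional submanifold, properly embedded in the ball $B_r(0)\subset\rrr^d$. Suppose that its mean curvature is at most $\varepsilon_0/r$ in norm, and that its area is at most $1+\varepsilon_0$ times that of an $m$-disc of radius $r$. Then $\Sigma\cap B_{c_0r}(0)$ is a graph over an $m$-plane, with a $C^{1,1/2}$ bound depending only on $m,d,r$.

\begin{Proposition}\label{star}
If $T=\infty$, then for any origin $\min_{\mm_t}w\to1$ as $t\to\infty$.
\end{Proposition}
\proof
By Lemma \ref{fol}, after a translation in time we may assume that $o\in\Omega$. Let $\tau$ be the arrival time, so that $\mm_t=\{\tau=t\}$. Then
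\begin{equation}\label{tau}
\bar\nabla\tau=\psi(H)\nu,\qquad
H=\frac{\bar\Delta\tau-\bar\nabla^2\tau(\nu,\nu)}{|\bar\nabla\tau|}.
\end{equation}
The three parts of Lemma \ref{basic} say that
$$
|\bar\nabla\tau|\leq C,\qquad|K\tau|\leq C\ \ (K\in\mathcal B),\qquad|\tau-\rho/\lambda|\leq C .
$$
By the second bound and $\sigma_\rho\geq\sinh^2\!\rho\ \sigma$, the component of $\bar\nabla\tau$ tangent to the geodesic spheres has length at most $C/\sinh\rho$.

Take $t_j\to\infty$ and $z_j\in\mm_{t_j}$. It is enough to show that $w(z_j)\to1$ along a subsequence.

\medskip\noindent\emph{Step 1: the limit of the arrival times.}
Fix a unit vector $e$ at $o$, and choose isometries $I_j$ with $I_j(o)=z_j$ and $dI_j(e)=\partial_\rho$. The functions $\rho\circ I_j-\rho(z_j)$ converge in $C^1_{loc}$ to the Busemann function $b$ with $b(o)=0$ and $\bar\nabla b(o)=e$. Along a subsequence, $\tau_j=\tau\circ I_j-t_j$ converges locally uniformly to a Lipschitz function $\tau_\infty$ on $\kh^n$. The gradients converge weakly, so $\bar\nabla\tau_\infty$ is almost everywhere parallel to $\bar\nabla b$. Horospheres are connected, hence $\tau_\infty=\Theta\circ b$, where $\Theta(0)=0$ and $\Theta(s)-s/\lambda$ is bounded.

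Let $\ell>0$, and suppose that $\Theta(s)-\ell s$ has a local minimum at $s=b(y)$. Then $\tau_j-\ell b+\operatorname{dist}(\cdot,y)^4$ has local minima at points $y_j\to y$. At these points $\bar\nabla\tau_j=\ell\bar\nabla b+o(1)$ and $\bar\nabla^2\tau_j\geq\ell\bar\nabla^2b-o(1)$. By \eqref{tau} the level set of $\tau_j$ has $H\geq m+a-o(1)$ and $\psi(H)=\ell+o(1)$ at $y_j$. Therefore $\ell\geq1/\lambda$. In the same way, a local maximum forces $\ell\leq1/\lambda$.

For $0<\ell<1/\lambda$ the function $\Theta(s)-\ell s$ thus has no local minimum, and it tends to $+\infty$ as $s\to+\infty$. Hence it is increasing. Similarly it is decreasing for $\ell>1/\lambda$. Letting $\ell\to1/\lambda$ we conclude that $\tau_\infty=b/\lambda$.

\medskip\noindent\emph{Step 2: the limit of the normals.}
Put $\Sigma_j=\{\tau_j=0\}$ and $\Sigma=\{b=0\}$. In the unit ball about $o$, both $\Sigma_j$ and the symmetric difference of $\{\tau_j<0\}$ and $\{b<0\}$ lie in a slab $S_j=\{|b|\leq\varepsilon_j\}$, with $\varepsilon_j\to0$. The unit fields $\nu_j=\bar\nabla\tau_j/|\bar\nabla\tau_j|$ have uniformly bounded divergence. Let $O$ be a geodesic ball about $o$ of radius less than $1$. Apply the divergence theorem to $\nu_j$ on $O\cap\{\tau_j<0\}$ and on $O\cap\{b<0\}$, and subtract:
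$$
|\Sigma_j\cap O|\leq|\Sigma\cap O|+C\operatorname{vol}(O\cap S_j)+|\partial O\cap S_j|=|\Sigma\cap O|+o(1).
$$

Embed a neighbourhood of $o$ isometrically in some $\rrr^d$. There the $\Sigma_j$ pass through $o$ and have uniformly bounded mean curvature. Since $\Sigma$ is smooth, the last inequality shows that Allard's theorem applies to $\Sigma_j$ for a fixed small $r$ and all large $j$. So near $o$ each $\Sigma_j$ is a single graph, and these graphs converge to $\Sigma$ in $C^1$. In particular a fixed short geodesic segment from $o$ in the direction $e$ meets $\Sigma_j$ only at $o$, and $\tau_j>0$ at its other end by Step 1. Hence $\nu_j(o)\to e$, that is, $w(z_j)\to1$.
\cvd

\noindent\emph{Proof of Theorem \ref{main} (2).}
By Lemma \ref{fol} and Proposition \ref{star}, there is $t_0$ such that for $t\geq t_0$ the embedded hypersurface $\mm_t$ encloses $o$ and satisfies $w-\kappa\theta\geq(1-\kappa)/2$. So it is star-shaped. Lemmas \ref{basic} and \ref{Hlow} give \eqref{apriori} on $[t_0,\infty)$. By Proposition \ref{asy}, $u-\lambda t$ converges, at the stated rate, to a smooth function $u_\infty$.

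The induced metric, its inverse and the area are
\begin{gather*}
g_t=du^2+\sigma_u,\qquad g_t^{-1}=\sigma_u^{-1}-v^{-2}(\sigma_u^{-1}du)\otimes(\sigma_u^{-1}du),\\
|\mm_t|=\int_{\sss^m}v\sinh^m\!u\,\cosh^a\!u\,d\sigma .
\end{gather*}
Therefore $e^{-2\lambda t}g_t|_{\mathcal H}\to\frac14e^{2u_\infty}\sigma_\kkk$ and $e^{2\lambda t}g_t^{-1}\to4e^{-2u_\infty}\sigma_\kkk^{-1}$ in $C^\infty$, while $e^{-(m+a)\lambda t}|\mm_t|\to2^{-m-a}\int e^{(m+a)u_\infty}d\sigma$. It follows that $\tilde g_t$ converges to $e^{2f}\sigma_\kkk$, where
\begin{equation}\label{f}
f=u_\infty-\frac1{m+a}\log\int_{\sss^m}e^{(m+a)u_\infty}d\sigma\ \in\ \mathcal C .
\end{equation}
\cvd

\subsection{Stability and the set of limits}

For part (3) we need a criterion for long time existence which does not use ii).

\begin{Lemma}\label{large}
For every $L\geq1$ there are $R_0,\delta>0$ with the following property. If $\mm_0$ is star-shaped with $u_0\geq R_0$, $|du_0|_\sigma\leq L$ and $1/L\leq H\leq L$, then $T=\infty$ and \eqref{apriori} holds.
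\end{Lemma}
\proof
In this proof the constants depend on $L$ but not on $R_0\geq1$. If $R_0$ is large, then $w>(1+\kappa)/2$ on $\mm_0$. Let $[0,T')$ be the maximal interval on which this inequality holds. Since $\operatorname{osc}u_0\leq\pi L$, Lemmas \ref{basic} and \ref{Hlow} give $c\leq H\leq C$ on $[0,T')$, and so $c\leq\partial_tu\leq C$.

For $K\in\mathcal B$ we have $Ku/\partial_tu=-\langle K,\nu\rangle/\phi$. By Lemma \ref{basic} (2) it follows that $|du|_\sigma\leq C$, and hence $w^{-2}\leq1+C/\sinh^2R_0$ on $[0,T')$. For $R_0$ large this gives $w\geq(3+\kappa)/4$. Thus $T'=T$ and \eqref{apriori} holds. By Proposition \ref{reg}, $T=\infty$.
\cvd

\noindent\emph{Proof of Theorem \ref{main} (3).}
Suppose that $T=\infty$. By the proof of part (2), $du$ is bounded, $H\to m+a$ and $\min u\to\infty$. So for some $L$ and $t_1$, the hypersurface $\mm_{t_1}$ satisfies the hypotheses of Lemma \ref{large} with strict inequalities. By continuous dependence on the initial datum, all nearby solutions exist up to $t_1$ and satisfy them too. This proves openness.

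Now let $f_0\in\mathcal C$ and take $u_0=R+f_0$. By \eqref{H}, its mean curvature tends uniformly to $m+a$ as $R\to\infty$. So Lemma \ref{large} applies for all large $R$, with $L$ independent of $R$. Estimate \eqref{uinf} at $t=0$ gives
$$
\|u_\infty-R-f_0\|_{C^k}\leq C_ke^{-2R},
$$
with $C_k$ independent of $R$. By \eqref{f}, the corresponding functions $f$ converge to $f_0$ in $C^\infty$ as $R\to\infty$.
\cvd

\section{A star-shaped hypersurface which develops a singularity}\label{sing}

Let $\kkk\neq\rrr$ and $k=m-a$, so that $a\geq1$, $k\geq2$ and $m\geq3$. By Lemma \ref{fol}, part (4) of Theorem \ref{main} follows from the next result.

\begin{Proposition}\label{ex}
There is a bounded domain in $\kh^n$ which has smooth, star-shaped, mean convex boundary and is not outward minimizing.
\end{Proposition}

The domain is a thin tube along a geodesic through $o$, which splits into two branches at $\rho=1$. There its sections are very flat in the vertical directions, and this allows a mean convex junction. Along the rays from $o$ the vertical directions expand faster than the horizontal ones. Further out, the two sections have therefore become round balls which almost touch.

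\subsection{Two Euclidean models}

We start with the model for the two branches. Consider two unit balls in $\rrr^m$ with centres $\pm e_1$, and the solid cylinder $Y$ with axis $[-e_1,e_1]$ and small radius $d$. Adding $Y$ to the balls removes boundary area at least $cd^{m-1}$ and creates boundary area $O(d^m)$. Fix $d$ so that the perimeter decreases. By continuity there is $\delta\in(0,1/4)$ such that $\Per(E\cup Y)<\Per(E)$ whenever $E$ is the union of two balls with centres
$$
z_\pm=\pm(1+\delta)e_1
$$
and a common radius in $[1-\delta,1]$. For such an $E$ and for $\ell$ large,
\begin{equation}\label{gain}
\text{adding $[-\ell,\ell]\times Y$ to $\rrr\times E$ strictly decreases the boundary area,}
\end{equation}
because the gain is linear in $\ell$ while the two ends cost a fixed amount.

Next comes the model for the junction. Regard $z_\pm$ as points of $\rrr^k\subset\rrr^k\times\rrr^a=\rrr^m$. Let $U_0\subset\rrr^k$ be the ball of radius $3$ about $0$, and let $U_1\subset U_0$ be the union of the unit balls about $z_\pm$. On $U_0$ and on the two components of $U_1$ define respectively
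$$
q_0(\xi)=9-|\xi|^2,\qquad q_1(\xi)=1-|\xi-z_\pm|^2 .
$$
Choose smooth defining functions $\Xi_0<\Xi_1$ for $U_0$ and $U_1$. Let $\vartheta(s)$ be smooth, equal to $0$ for $s\leq0$ and to $1$ for $s\geq1$, with $\vartheta'>0$ in between. Then
$$
U=\{(s,\xi)\in\rrr\times\rrr^k:\ (1-\vartheta(s))\Xi_0(\xi)+\vartheta(s)\Xi_1(\xi)<0\}
$$
is a smooth domain whose sections decrease from $U_0$ to $U_1$ as $s$ goes from $0$ to $1$. In this subsection $\nabla$ and $\Delta$ are Euclidean.

\begin{Lemma}\label{q}
There are $S>1$ and $q\in C^\infty(\overline U)$ such that:
\begin{itemize}
\item[(1)] $q>0$ in $U$, while $q=0$ and $\nabla q\neq0$ on $\partial U$;
\item[(2)] $\partial_sq\leq0$ and $\Delta q\leq-1$;
\item[(3)] $q=q_0$ for $s\leq-S$ and $q=q_1$ for $s\geq S$.
\end{itemize}
\end{Lemma}
\proof
The maximum principle holds for bounded functions on subdomains of $\rrr\times U_0$, thanks to the positive harmonic barrier $\cosh(s/3)\cos(\xi_1/3)$. Let $\tilde q$ be the bounded solution of $\Delta\tilde q=-2k$ in $U$ which vanishes on $\partial U$. It exists by exhaustion, with $q_0$ as an upper barrier, and it satisfies (1) by the Hopf lemma.

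By comparison, $\tilde q\leq q_0$ in $U$ and $\tilde q\geq q_1$ in $\rrr\times U_1$. Since the sections of $U$ decrease, comparison with the translates of $\tilde q$ gives $\partial_s\tilde q\leq0$. By the Schauder estimates and uniqueness, $\tilde q$ converges smoothly up to the boundary to $q_0$ as $s\to-\infty$, and to $q_1$ as $s\to+\infty$.

For $S$ large, let $q=\tilde q$ on $|s|\leq S-1$, and set
\begin{align*}
q&=q_0+\vartheta(s+S)(\tilde q-q_0)&&\text{for }s\leq-S+1,\\
q&=q_1+\vartheta(S-s)(\tilde q-q_1)&&\text{for }s\geq S-1 .
\end{align*}
Then (1) and (3) hold. The signs of $\tilde q-q_0$ and $\tilde q-q_1$ give $\partial_sq\leq0$, and the smooth convergence gives $\Delta q\leq-1$.
\cvd

\begin{Lemma}\label{model}
There are $\varepsilon,\beta_0\in(0,1)$ such that, for $0<\beta\leq\beta_0$, the domain
$$
\{(s,\xi,\upsilon)\in U\times\rrr^a:\ \varepsilon^{-2}|\upsilon|^2-q(s,\xi)+2\beta<0\}
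$$
has mean convex boundary, on which the gradient of the defining function does not vanish.
\end{Lemma}
\proof
By Lemma \ref{q}, the derivatives of $q$ are bounded and $q+|\nabla q|^2\geq c$ on $\overline U$ for some $c\in(0,1)$. Let $\beta_0=c/4$ and $\Psi=|\upsilon|^2-\varepsilon^2(q-2\beta)$. On $\{\Psi=0\}$ we have
\begin{align*}
|\nabla\Psi|^2\Delta\Psi&-\nabla^2\Psi(\nabla\Psi,\nabla\Psi)\\
&=8(a-1)|\upsilon|^2-4\varepsilon^2|\upsilon|^2\Delta q+2a\varepsilon^4|\nabla q|^2+O(\varepsilon^6)\\
&\geq2\varepsilon^4\big(q-2\beta+|\nabla q|^2\big)-C\varepsilon^6\ \geq\ c\varepsilon^4-C\varepsilon^6 .
\end{align*}
For small $\varepsilon$ this is positive. So $\nabla\Psi\neq0$, and the left hand side equals $|\nabla\Psi|^3H$.
\cvd

\subsection{The construction in the hyperbolic space}

\noindent\emph{Proof of Proposition \ref{ex}.}
Fix $e\in\sss^m$, and identify $\kh^n$ with $T_o\kh^n=\rrr e\oplus\mathcal H_e\oplus\mathcal V_e$ by the exponential map. Take orthonormal linear coordinates $(r,x,y)\in\rrr\times\rrr^k\times\rrr^a$, and rescale $x$ and $y$ by constant factors so that $\bar g$ is the standard scalar product at $(1,0,0)$. Along the positive $r$-axis,
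\begin{equation}\label{axis}
\bar g=dr^2+\frac{\sinh^2r}{r^2\sinh^21}\Big(|dx|^2+\frac{\cosh^2r}{\cosh^21}|dy|^2\Big).
\end{equation}
Define $r_1>1$ by $\varepsilon\cosh r_1=\cosh1$. Fix $\beta\in(0,\beta_0]$ with $1-\beta(1+r_1^2)\geq(1-\delta)^2$. Let $h(r)$ be smooth, positive, even and convex, with $h(r)=|r|$ for $|r|\geq1/2$. Convexity gives $h-rh'\geq0$.

All these data are now fixed. For a last parameter $0<\eta<1/(2S)$ we set
$$
s=\frac{r-1}\eta,\qquad\xi=\frac x{\eta h(r)},\qquad\upsilon=\frac y{\eta h(r)},
$$
and on the open set where $(s,\xi)\in U$ we define
$$
\Phi=\varepsilon^{-2}|\upsilon|^2-q(s,\xi)+\beta(1+r^2),\qquad\Omega_\eta=\{\Phi<0\}.
$$
On $\{\Phi\leq0\}$ we have $q\geq\beta$, $|r|\leq C$ and $|x|+|y|\leq C\eta$. So this set is a compact subset of the domain of $\Phi$. Moreover $o\in\Omega_\eta$. We show that $\Omega_\eta$ has the required properties when $\eta$ is small.

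\medskip\noindent\emph{Star-shapedness.}
Let $X=\rho\,\partial_\rho=r\partial_r+x\cdot\partial_x+y\cdot\partial_y$. Then $X\xi=(1-rh'/h)\xi$ and $X\upsilon=(1-rh'/h)\upsilon$. For $r\geq1/2$ these vanish, and
$$
X\Phi=-\frac r\eta\,\partial_sq+2\beta r^2>0 .
$$
For $r\leq1/2$ we have $q=q_0$, so
$$
X\Phi=2\Big(1-\frac{rh'}h\Big)\big(\varepsilon^{-2}|\upsilon|^2+|\xi|^2\big)+2\beta r^2,
$$
which is positive except at $o$. Hence $\partial\Omega_\eta=\{\Phi=0\}$ is smooth, and every ray from $o$ crosses it exactly once, transversally.

\medskip\noindent\emph{Mean convexity.}
In the region $|s|\leq S$ we use $(s,\xi,\upsilon)$ as coordinates. As $\eta\to0$, the metric $\eta^{-2}\bar g$ converges smoothly on compact sets to the Euclidean one, and $\Phi$ converges smoothly to the defining function of Lemma \ref{model}. So this part of $\partial\Omega_\eta$ is mean convex for small $\eta$.

In the region $|s|\geq S$ we have locally
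$$
\Phi=\frac{\varepsilon^{-2}|y|^2+|x-\eta h(r)z|^2}{\eta^2h(r)^2}+\beta r^2+\text{const},\qquad z\in\{0,z_+,z_-\}.
$$
On $\partial\Omega_\eta$ we have $|x|+|y|\leq C\eta$, and the Christoffel symbols in the coordinates $(r,x,y)$ are bounded. Hence
$$
\eta^2\,\bar\nabla^2\Phi=\frac2{h^2}\big(|dx|^2+\varepsilon^{-2}|dy|^2\big)+O(\eta).
$$
The leading term is nonnegative, and $m\geq3$ of its $m+1$ eigenvalues have a positive lower bound independent of $\eta$. So does its trace on any hyperplane. Thus $H>0$ in this region too, for small $\eta$.

\medskip\noindent\emph{Failure of the outward minimizing property.}
Near $(r_1,0,0)$ use the coordinates $(s',\xi',\upsilon')$ given by
$$
r=r_1+\eta\,\frac{\sinh r_1}{\sinh1}\,s',\qquad x=\eta r_1\xi',\qquad y=\eta r_1\varepsilon\,\upsilon' .
$$
By \eqref{axis} and the choice of $r_1$, the metric $\eta^{-2}\bar g$ converges smoothly on compact sets to a constant multiple of $ds'^2+|d\xi'|^2+|d\upsilon'|^2$. On the two branches, $\Phi$ converges smoothly to
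$$
|\xi'-z_\pm|^2+|\upsilon'|^2-1+\beta(1+r_1^2).
$$
So $\Omega_\eta$ converges smoothly to $\rrr\times E$, with $E$ as in \eqref{gain}.

Let $Z=[-\ell,\ell]\times Y$ in these coordinates. Its faces are transversal to $\rrr\times\partial E$. Therefore
$$
\eta^{-m}\big(\Per(\Omega_\eta\cup Z)-\Per(\Omega_\eta)\big)=\eta^{-m}\big(|\partial Z\setminus\Omega_\eta|-|\partial\Omega_\eta\cap Z|\big)
$$
converges to a positive multiple of the corresponding Euclidean difference, which is negative by \eqref{gain}. Hence $\Omega_\eta$ is not outward minimizing for small $\eta$. This proves the proposition and completes the proof of Theorem \ref{main}.
\cvd

\end{document}
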